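\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title{On Yau's higher dimensional Cohn-Vossen problem for K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every complete noncompact K\"ahler manifold of complex dimension $n\ge2$
whose Ricci curvature is nonnegative, and positive at one point, is a
counterexample to a problem of Yau. Yang's K\"ahler version of the problem
fails on $\C^n$ with positive Ricci curvature in every degree $k\geq 2$.
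Under nonnegative bisectional curvature we prove that version in the top
degree, and in all degrees when the metric is noncollapsed.
\end{abstract}

\maketitle

\section{Introduction}

Yau \cite{Yau} proposed the following extension of the Cohn-Vossen
inequality.

\begin{question}\label{Q1}
Let $M$ be a complete manifold of real dimension $m$ with nonnegative Ricci
curvature, and let $\sigma_k$ be the $k$-th elementary symmetric function of
the Ricci eigenvalues. Does $r^{2k-m}\int_{B(r)}\sigma_k$ stay bounded as
$r\to\infty$?
\end{question}

Yang \cite{Yang} proposed a K\"ahler variant, now called the Yang--Yau
conjecture.

\begin{question}\label{Q2}
Let $(M,\omega)$ be a complete K\"ahler manifold of complex dimension $n$
with Ricci form $\rho\ge0$. Does
$r^{2k-2n}\int_{B(r)}\rho^k\wedge\omega^{n-k}$ stay bounded as $r\to\infty$,
for $1\le k\le n$?
\end{question}

The main theorem of \cite{Yang} concerns complete $U(n)$ invariant metrics on
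$\C^n$, $n\geq2$, with nonnegative bisectional curvature. All the nonflat ones
have $\int\sigma_n=\infty$, and for $2\le k<n$ some with bounded curvature
violate the bound in Question \ref{Q1}. Yang also verified Question \ref{Q2}
in this class. The case $k=1$ of Question \ref{Q1} was recently disproved in
\cite{HZ,Xu,Ch}. For Question \ref{Q2}, Liu and Zhu \cite{LZ} found
counterexamples with positive Ricci curvature when $3\le k\le n$. The case
$k=n$ was proved by Liu \cite{Liu} for nonnegative bisectional curvature with
Euclidean volume growth, and by Datar, Pingali and Seshadri \cite{DPS1,DPS2}
for positive bisectional curvature.

We first remove both the symmetry and the bisectional curvature hypothesis
from Yang's theorem: $\int_M\sigma_n=\infty$ on \emph{every} complete
noncompact K\"ahler manifold with $n\ge2$ whose Ricci curvature is nonnegative
and somewhere positive (see Theorem \ref{main}). Next we construct one metric
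of positive Ricci curvature on $\C^n$ for which both questions fail for all
$2\le k\le n$ (see Theorem \ref{example}). This settles the case $k=2$, and
the case of surfaces, which are not covered by \cite{LZ}.

Finally we turn to nonnegative bisectional curvature. We prove Question
\ref{Q2} for $k=n$ with no further hypothesis. We prove it for all $k$ if unit
balls have volume bounded below, or if the bisectional curvature is positive
(see Theorem \ref{positive}). The last case, and nothing else in this note,
relies on the flow constructed in the recent unrefereed preprint \cite{OA}. As
a consequence we find the optimal growth of $\int_{B(r)}\sigma_k$ for
noncollapsed metrics of bounded curvature (see Corollary \ref{optimal}). We do
not obtain Question \ref{Q2} for $k<n$ under nonnegative bisectional curvature
alone; Remark \ref{left} says what is missing.

\section{Results on positively curved K\"ahler manifolds}

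Nothing in this section is new. We write
$\omega=\sqrt{-1}g_{i\bar j}dz^i\wedge d\bar z^j$,
$dd^c=\sqrt{-1}\partial\bar\partial$, $\Delta=\tr_\omega dd^c$ and
$P_t=e^{t\Delta}$. The Riemannian metric is
$2\operatorname{Re}(g_{i\bar j}dz^id\bar z^j)$. Balls $B(\cdot)$ are centered
at a fixed point $p$, and $r(x)=d(p,x)$. We abbreviate plurisubharmonic to psh.
Wu and Zheng described the symmetric metrics as follows.

\begin{theorem}[\textbf{Symmetric metrics} \cite{WZ}]\label{WZ}
Let $\xi$ be a smooth function of $|z|^2\in[0,\infty)$ with $\xi(0)=0$,
$\xi'>0$ and $\xi<1$, and put $x=\log|z|^2$. Up to scaling there is a unique
$U(n)$ invariant K\"ahler metric $dd^c\Phi$ on $\C^n$ with
$\xi=1-\Phi_{xxx}/\Phi_{xx}$. It has positive bisectional curvature.
\end{theorem}

In the rest of this section $M$ is complete and noncompact, with nonnegative
bisectional curvature. Then $dd^cr^2\le2\omega$ in the barrier sense
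\cite{CN}, and Busemann functions are psh \cite{Wu}. Nonnegative subharmonic
functions satisfy the mean value inequality of Li and Schoen \cite{LS}.

\begin{theorem}[\textbf{Heat flow of psh functions} \cite{NT}]\label{NT}
If $v\not\equiv-\infty$ is psh and $v\le C(1+r)$, then $P_tv\ge v$ is smooth
and psh for $t>0$. A bounded continuous psh function on $M$ is constant.
\end{theorem}

The first statement is proved in \cite{NT} for continuous functions, and
extends by passing to the limit from $\max(v,-j)$. The form $dd^cP_tv$ solves
the Hodge heat equation. On $(1,1)$-forms this equation satisfies Hamilton's
null vector condition, so the weak and strong maximum principles of \cite{Ha}
apply on bounded domains.

\begin{theorem}[\textbf{$L^2$ estimate} \cite{De}]\label{L2}
Let $L$ be a line bundle with a possibly singular metric of curvature
$\Theta\ge0$. Let $f$ be a $\bar\partial$-closed $L$-valued $(n,1)$-form,
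compactly supported in an open set on which $\Theta\ge c\,\omega$, $c>0$.
Then $f=\bar\partial\eta$ with $\|\eta\|_{L^2}^2\le c^{-1}\|f\|_{L^2}^2$.
\end{theorem}

For a K\"ahler--Ricci flow $\partial_t\omega_t=-\rho_t$, Cao's matrix Harnack
inequality states that for every $(1,0)$-vector $X$
\begin{equation}\label{harnack}
\partial_tR_{i\bar j}+R_{i\bar k}R_{k\bar j}+\nabla_kR_{i\bar j}X^k
+\nabla_{\bar k}R_{i\bar j}\bar X^k+R_{i\bar jk\bar l}X^k\bar X^l
+\frac{R_{i\bar j}}{t}\ge0 .
\end{equation}
Letting $X\to\infty$ shows that it implies nonnegative bisectional curvature.
It holds for complete flows with bounded nonnegative bisectional curvature
\cite{Cao}, a condition preserved by Shi's flow \cite{Shi}.

\begin{theorem}[\textbf{Noncollapsed initial metrics} \cite{LT}]\label{LT}
If $\inf_x\Vol B(x,1)>0$, there is a smooth complete K\"ahler--Ricci flow on
$M\times[0,t_0]$ starting at $\omega$. It has nonnegative bisectional
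curvature, $|Rm|\le C/t$, and unit balls of volume bounded below.
\end{theorem}

\begin{theorem}[\textbf{Ancient solutions} \cite{Li}]\label{Li}
The universal cover of a complete $\kappa$-noncollapsed ancient
K\"ahler--Ricci flow with nonnegative bisectional curvature is biholomorphic
to the product of a flat factor and a compact Hermitian symmetric space. In
particular a nonflat solution contains a rational curve.
\end{theorem}

\begin{theorem}[\textbf{Positively curved initial metrics} \cite{OA}]\label{OA}
If the bisectional curvature is positive, there is a smooth K\"ahler--Ricci
flow on $M\times[0,\infty)$ which starts at $\omega$ and satisfies
\eqref{harnack}. For $R\ge1$, the average of $\log(\omega^n/\omega_T^n)$ over
$B(R)$ is at most $C_TR$.
\end{theorem}

\section{Counterexamples to Question \ref{Q1}}

We begin with a noncompact form of the Hodge index inequality. The integration
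by parts is localized by an obstacle problem, as in the Hele-Shaw flow.

\begin{proposition}\label{index}
Let $(M,\omega)$ be a complete K\"ahler manifold of infinite volume, $n\ge2$.
Let $\alpha$ be a smooth closed $(1,1)$-form with $0\le\alpha\le\omega$,
positive at some point, with eigenvalues $a_1\ge\dots\ge a_n$. There is $c>0$
such that for all small $\epsilon>0$
\begin{equation}\label{distribution}
\int_{\{a_{n-1}\ge\epsilon\}}a_1\cdots a_{n-1}\,\omega^n\ge\frac c\epsilon .
\end{equation}
\end{proposition}

\begin{proof}
Fix a closed ball $K$ on which $\alpha\ge\delta\omega$, $\delta>0$. Put
\[
\eta=\alpha+\epsilon\omega,\qquad \mu_j=\omega^j\wedge\eta^{n-j},\qquad
\Lambda=(2n^2\epsilon)^{-1},
\]
with $\epsilon$ so small that $\Lambda>1/\delta$. The metrics $\eta$ and
$\omega$ are uniformly equivalent. Among functions $v\ge0$ with $v\in L^1$ and
$\nabla v\in L^2$ we minimize
\[
J(v)=\frac12\int\sqrt{-1}\,\partial v\wedge\bar\partial v\wedge\eta^{n-1}
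+\int v\,(\mu_1-\Lambda 1_K\mu_0).
\]
Since the volume is infinite, there is a smooth bounded domain $D\supset K$
with $\mu_1(D)\ge2\Lambda\mu_0(K)$. The Poincar\'e inequality on $D$ gives
\[
\Lambda\int_Kv\,\mu_0\le\frac12\int v\,\mu_1+C\|\nabla v\|_2 .
\]
So $J$ is coercive and has a minimizer $v$.

By the local theory of the obstacle problem \cite[Chapter 1]{Fr},
$v\in W^{2,q}_{\rm loc}$ for every finite $q$. Let $E=\{v>0\}$ and
$\beta=dd^cv$. Almost everywhere, $\nabla v$ and $\beta$ vanish off $E$, and
\begin{equation}\label{EL}
(\omega-\beta)\wedge\eta^{n-1}\ge\Lambda1_K\mu_0,\quad
\text{with equality on }E.
\end{equation}
As $\mu_1<\Lambda\mu_0$ on $K$, we have $K\subset E$ up to a null set. The
inequality $J((v-t)^+)\ge J(v)$ gives
$\int\min(v,t)(\mu_1-\Lambda1_K\mu_0)\le0$. Dividing by $t$ and letting
$t\to0$, we see that $E$ has finite volume. Hence $\nabla v\in L^1\cap L^2$,
and $\tr_\eta\beta\in L^2$ by \eqref{EL}.

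For a real $(1,1)$-form $\gamma$ we have
\begin{equation}\label{pointwise}
\gamma^2\wedge\eta^{n-2}
=\frac{(\tr_\eta\gamma)^2-|\gamma|_\eta^2}{n(n-1)}\,\eta^n
\le\Big(\frac{\gamma\wedge\eta^{n-1}}{\eta^n}\Big)^2\eta^n .
\end{equation}
By completeness there are compactly supported cutoffs $\chi\to1$ with
$\|\nabla\chi\|_\infty\to0$. Stokes' theorem gives
\[
\Big|\int\chi^2\beta^2\wedge\eta^{n-2}\Big|
\le C\|\chi\beta\|_2\|\nabla\chi\|_\infty\|\nabla v\|_2 .
\]
Together with the identity in \eqref{pointwise}, this shows first that
$\beta\in L^2$, and then that $\int\beta^2\wedge\eta^{n-2}=0$. Since
$\nabla v\in L^1$, the integrals of $\beta\wedge\eta^{n-1}$ and
$\beta\wedge\omega\wedge\eta^{n-2}$ also vanish. Now \eqref{EL} and
\eqref{pointwise} yield
\[
\mu_1(E)=\Lambda\mu_0(K),\qquad
\mu_2(E)=\int_E(\omega-\beta)^2\wedge\eta^{n-2}\le\Lambda^2\mu_0(K).
\]
Therefore the set $E'\subset E$ on which $\mu_2\le2\Lambda\mu_1$ has
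$\mu_1(E')\ge\frac12\Lambda\int_K\alpha^n$.

Let $b_i=a_i+\epsilon$. Pointwise,
\[
\mu_1\le b_1\cdots b_{n-1}\,\omega^n,\qquad
\mu_2\ge2n^{-2}\,b_1\cdots b_{n-2}\,\omega^n .
\]
On $E'$ this forces $b_{n-1}\ge(n^2\Lambda)^{-1}=2\epsilon$. There
$a_{n-1}\ge\epsilon$ and $\mu_1\le2^{n-1}a_1\cdots a_{n-1}\omega^n$, which
proves \eqref{distribution}.
\end{proof}

The following is our main theorem.

\begin{theorem}\label{main}
Let $M$ be a complete noncompact K\"ahler manifold of complex dimension
$n\ge2$ whose Ricci curvature is nonnegative, and positive at some point. Let
$\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\rho$. Then
\[
\int_M\sigma_n\,\omega^n\ \ge\
\int_M\lambda_1\cdots\lambda_{n-2}\lambda_{n-1}^2\,\omega^n=\infty .
\]
In particular Question \ref{Q1} fails on $M$ for every $n\le k\le2n$.
\end{theorem}

\begin{proof}
Each $\lambda_i$ occurs twice among the real Ricci eigenvalues, which gives
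the inequality. By the theorem of Calabi and Yau, $M$ has infinite volume. So
Proposition \ref{index} applies to $\alpha=\rho$ and the complete K\"ahler
metric $\tilde\omega=\omega+\rho$. Here $a_i=\lambda_i/(1+\lambda_i)$ and
$\tilde\omega^n=\prod(1+\lambda_i)\,\omega^n$. Integrating
\eqref{distribution} in $\epsilon$, we get
\[
\infty=\int a_1\cdots a_{n-2}a_{n-1}^2\,\tilde\omega^n
=\int\lambda_1\cdots\lambda_{n-2}\lambda_{n-1}^2\,
\frac{1+\lambda_n}{1+\lambda_{n-1}}\,\omega^n .
\]
The last fraction is at most $1$. For $k>n$ it suffices to note that
$r^{2k-2n}\to\infty$ and that $\sigma_k>0$ somewhere.
\end{proof}

The nonflat metrics of \cite{Yang} have positive Ricci curvature somewhere, so
Theorem \ref{main} contains the first half of Yang's theorem. Rank $n-1$ in
place of positivity would not suffice. Indeed,$\int\sigma_n<\infty$ on the product of a flat elliptic curve and a positively
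curved, asymptotically conical metric on $\C^{n-1}$ with curvature
$O(r^{-2})$.

\section{Counterexamples to Question \ref{Q2}}

\begin{theorem}\label{example}
For $n\ge2$ there is a complete K\"ahler metric on $\C^n$ with positive Ricci
curvature such that
\[
\lim_{r\to\infty}r^{2k-2n}\int_{B(r)}\rho^k\wedge\omega^{n-k}=\infty
\qquad\text{for all }2\le k\le n .
\]
Since $\sigma_k\,\omega^n\ge\rho^k\wedge\omega^{n-k}$, it also violates
Question \ref{Q1} for all these $k$.
\end{theorem}

\begin{proof}
It is enough to find such a metric on $\C^2$, where the claim is
$\int\rho^2=\infty$. For $n>2$ we take its product with $n-2$ positively
curved planes of quadratic area growth. One term of
$\rho^k\wedge\omega^{n-k}$ is the product of the form $\rho^2$ of $\C^2$, the
curvature forms of $k-2$ planes, and the area forms of the other $n-k$. This
term alone gives the limit.

On $\C^2$ we move slowly through a family of cones, a device used for
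Riemannian metrics in \cite{CoN}. Put $x_i=\log|z_i|^2$.

\smallskip
\textbf{(Step I) The cones.} For $\nu=(\nu_1,\nu_2)$ with $\nu_i>1$, let
\[
\varphi(\tau)=\tau(1-\tau)
+\frac{(\nu_1-1)(\nu_2-1)\,\tau(1-\tau)}{(\nu_1-1)\tau+(\nu_2-1)(1-\tau)} .
\]
Then $\varphi(0)=\varphi(1)=0$, $\varphi'(0)=\nu_1$, $\varphi'(1)=-\nu_2$, and
$\varphi''<-2$ on $[0,1]$. Solve $\psi''=\varphi(\psi')$ with $\psi(0)=0$ and
$\psi'(0)=\frac12$, and set
\[
y=\frac{x_1}{\nu_1}-\frac{x_2}{\nu_2},\qquad \tau=\psi'(y),\qquad
\ell_\nu=\frac{x_2}{\nu_2}+\psi(y).
\]
Near $y=-\infty$, $\psi$ is a smooth function of $e^{\nu_1y}$ with positive
derivative at $0$. Near $y=+\infty$, $\psi-y$ is such a function of
$e^{-\nu_2y}$. Hence $\ell_\nu$ is smooth on $\C^2\setminus0$, and smooth in
$\nu$. It satisfies $\ell_\nu(x+t\nu)=\ell_\nu(x)+t$, and $dd^c\ell_\nu$ is
semipositive with kernel spanned by $Z=\sum\nu_iz_i\partial/\partial z_i$. So
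$dd^ce^{\ell_\nu}$ is a K\"ahler cone metric. When $\nu_1=\nu_2$ we have
$\ell_\nu=\nu_1^{-1}\log(|z|^2/2)$.

The Ricci potential $-\log\det(g_{i\bar j})$ of the cone is
\[
u_\nu=x_1+x_2-2\ell_\nu-\log\varphi(\tau)+\text{const},
\]
and its Ricci form is $-(2+\varphi'')\,dd^c\ell_\nu$. Put
$q_i=\partial u_\nu/\partial x_i$. Then $q\cdot\nu=\nu_1+\nu_2-2$, and
$\varphi''<-2$ gives
\begin{equation}\label{q}
1-q_1=\frac{2\tau+\varphi'}{\nu_1}\ge\frac{2-\nu_2}{\nu_1},\qquad
1-q_2=\frac{2-2\tau-\varphi'}{\nu_2}\ge\frac{2-\nu_1}{\nu_2}.
\end{equation}
Equality holds in the first inequality on the axis $z_2=0$.

\smallskip
\textbf{(Step II) The metric.} For $\theta\ge5/4$ put $\nu_2=\theta$. Let
$\nu_1(\theta)$ be smooth and nondecreasing, equal to $\theta$ near $5/4$ and
to $3/2$ for $\theta\ge7/4$. Below, the constants in $O(\cdot)$ are locally
bounded functions of $\theta$, and $\delta(\theta)\in(0,1)$ is a continuous
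function which is sufficiently small relative to them. Choose a smooth
$\epsilon(\theta)>0$ which is bounded by $\delta$, together with its first
three derivatives. A locally finite sum of small bump functions will do.

Solve $d\theta/ds=\epsilon(\theta)$ with $\theta(0)=5/4$, so that
$\theta\to\infty$ as $s\to\infty$. With primes now denoting derivatives in $s$,
\begin{equation}\label{slow}
\nu'=O(\epsilon),\qquad \nu'',\ \nu''',\ \nu''''=O(\delta\epsilon).
\end{equation}
Let $X(s)=\int_0^s\nu$ and $\Sigma_s=\{\ell_{\nu(s)}(x-X(s))=0\}$. On a ray
from the origin, the value of $\log|z|^2$ at $\Sigma_s$ increases at the rate
\[
\frac{1+O(\epsilon)}{\tau/\nu_1+(1-\tau)/\nu_2}\ge\frac12 .
\]
So the $\Sigma_s$ foliate the exterior of the sphere $\Sigma_0$, and $s$ is a
smooth proper function there. We set $\omega=dd^ce^s$.

Fix $s_0$ and use the coordinates $w_i=e^{-X_i(s_0)/2}z_i$. By the implicit
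function theorem, the $4$-jet of $s-s_0$ along $\Sigma_{s_0}$ is a smooth
function of $w$ and of the values of $\nu,\dots,\nu''''$ at $s_0$. It equals
the jet of $\ell_\nu$ when the derivatives of $\nu$ vanish. Let $u$ be the
Ricci potential of $\omega$. Along $\Sigma_{s_0}$, the quantities
$e^{-s_0}\omega$, $\rho$ and $\partial u/\partial x_i$ therefore differ by
$O(\epsilon)$ from those of the cone. In particular $\omega>0$ and
$|\nabla e^{s/2}|$ is bounded, so $\omega$ is complete at infinity.

\smallskip
\textbf{(Step III) The Ricci form.} We claim that
\begin{equation}\label{radial}
\rho(Z,\bar Z)=\nu_1'(1-q_1)+\nu_2'(1-q_2)+O(\delta\epsilon).
\end{equation}
By \eqref{slow} and the smooth dependence on jets, it suffices to compute to
first order in $\nu'$, taking the higher derivatives to be zero. Rescaling the
coordinates as above gives
\[
u=X_1(s)+X_2(s)-2s+u_{\nu(s)}(x-X(s))+\mathcal E ,
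\]
where $\mathcal E$ is a smooth function of $(w,\nu,\nu',\nu'')$ which vanishes
when $\nu'=\nu''=0$.

The number $\rho(Z,\bar Z)$ is the second derivative of $u$ along the line
$x+t\nu(s_0)$. On this line write $s=s_0+t+h(t)$, so that $h$ is of first
order. To first order, $x-X(s)$ changes by $-h\nu-\frac12t^2\nu'$, the
parameter $\nu(s)$ is affine in $t$, and $\mathcal E$ is constant. Hence
\[
\ddot u=(\nu_1+\nu_2-2)\ddot h+\nu_1'+\nu_2'-q\cdot(\ddot h\,\nu+\nu').
\]
The terms containing $\ddot h$ cancel, which proves \eqref{radial}.

We have $\nu_1\le3/2$ always, and $\nu_1'=0$ unless $\nu_2<2$. So \eqref{q}
gives $\rho(Z,\bar Z)\ge\epsilon/(4\theta)$. In a frame containing $Z$, the
off-diagonal entry of $\rho$ is $O(\epsilon)$. The other diagonal entry is
within $O(\epsilon)$ of that of the cone, which is positive. Thus $\rho>0$.

\smallskip
\textbf{(Step IV) Filling in the ball.} For small $s$, the potential
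$\Phi=e^s$ is a function of $x=\log|z|^2$, with $dx/ds=\theta$. Put
$m=\Phi_{xx}/\Phi_x=1/\theta-\theta'/\theta^2$. Then
$1-\xi=m+m_x/m$, and by \eqref{slow}
\[
m_x=-\epsilon/\theta^3+O(\delta\epsilon)<0,\qquad
\xi_x=\epsilon/\theta^3+O(\delta\epsilon)>0 .
\]
In particular $0<1-\xi<m<1$.

Fix $x_0$ in this region. Consider the functions $\xi$ of Theorem \ref{WZ}
which agree with the given one near $x_0$. They form a convex set, on which
\[
\frac{\Phi_x}{\Phi_{xx}}(x_0)
=\int_{-\infty}^{x_0}\exp\Big(-\int_x^{x_0}(1-\xi)\Big)dx
\]
takes every value strictly between $1$ and $1/(1-\xi(x_0))$. Choose one for
which the value is $1/m(x_0)$. After scaling, its metric agrees with $\omega$
near $x_0$. It therefore extends $\omega$ over the ball with $\rho>0$.

\smallskip
The function $u$ is now strictly convex in $(x_1,x_2)\in\mathbb R^2$, and
$\int\rho^2$ is a positive constant times the area of its gradient image. This
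image is open and convex. It is unbounded, because
$q_1=1+(\nu_2-2)/\nu_1\to\infty$ on the axis $z_2=0$. So its area is infinite.
\end{proof}

\section{Question \ref{Q2} under nonnegative bisectional curvature}

Until Theorem \ref{positive}, $M$ is a complete, noncompact, nonflat K\"ahler
manifold with nonnegative bisectional curvature. We assume that it is
\emph{irreducible}, meaning that $T^{1,0}M$ has no nontrivial parallel
subbundle. Constants may depend on $M$ and $p$.

Canonical sections with psh weights were used by Chen and Zhu \cite{CZ}, and
counting sections by their vanishing order goes back in this subject to Mok
\cite{Mok}. In \cite{DPS1,DPS2} the weight solves a Monge--Amp\`ere equation,
whose gradient estimate needs strict positivity. We use the following lemma
instead.

\begin{lemma}\label{mix}
There is $c>0$ with the following property. If $v\le C_v(1+r)$ is psh and
$\int_{B(1)}\Delta v\ge1$, then $P_1v$ is strictly psh on $M$, and
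$dd^cP_1v\ge c\,\omega$ on $B(1)$.
\end{lemma}

\begin{proof}
By compactness of the Grassmannians of $T_p^{1,0}M$, every sufficiently large
smooth bounded domain $D\supset\bar B(2)$ is itself irreducible. Let $E_t$ be
the Hodge heat operator on $(1,1)$-forms on $D$ with zero boundary values.

Let $\beta$ be a nonnegative $(1,1)$-form with measure coefficients, of mass
one, supported in $\bar B(2)$. Then $E_t\beta$ is nonnegative and has positive
trace in $D$. By the strong maximum principle its kernel is parallel for small
$t>0$, hence zero. So $E_1\beta>0$ in $D$. The set of these $\beta$ is weakly
compact, and therefore $E_1\beta\ge c\,\omega$ on $B(1)$ with one constant
$c>0$.

Let $0\le\chi\le1$ be a cutoff equal to $1$ on $B(1)$ and supported in $B(2)$.
The forms $h_t=dd^cP_tv$ are nonnegative by Theorem \ref{NT}. The maximum
principle on $D$ gives $h_{1+\delta}\ge E_1(\chi h_\delta)$. Letting
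$\delta\to0$ gives $h_1\ge E_1(\chi\,dd^cv)$, and the lemma follows.
\end{proof}

Let $b$ be the Busemann function of a ray from $p$, normalized to increase
along the ray and vanish at $p$. Then $\max(b,0)$ is psh and Lipschitz. It
attains its minimum at $p$ and is not constant on $B(1)$, so it is not
harmonic there. Hence Lemma \ref{mix} applies to a multiple of it, and $M$
carries a strictly psh function.

For $R\ge1$ define
\[
\|w\|_R=\sup_M\frac{w^+}{1+r/R},\qquad
Y(R)=\inf\big\|\log|\Omega|^2\big\|_R ,
\]
where the infimum is over holomorphic $n$-forms $\Omega$ with $|\Omega(p)|=1$.
Note that $\log|\Omega|^2$ is psh. Let $h$ be the squared norm of a
holomorphic function or $n$-form. The mean value inequality on $B(2r(x)+2)$
shows that, for $a\ge0$,
\begin{equation}\label{mv}
\int he^{-\psi}\omega^n\le e^a\quad\Longrightarrow\quad
\|\log h\|_R\le3\|\psi\|_R+a+C .
\end{equation}

\begin{lemma}\label{minimal}
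There is a constant $A$ such that, for every $v$ as in Lemma \ref{mix} and
every $R\ge1$,
\[
Y(R)\le A\big(\|v\|_R+(P_1v(p))^-+1\big).
\]
Moreover $Y(R)\le CR$, and $Y(R)\to\infty$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Fix a coordinate ball $U\Subset B(1)$ centered at $p$, and a cutoff $\chi$
supported in $U$ and equal to $1$ near $p$. Put $\vartheta=n\chi\log|z|^2$. By
Lemma \ref{mix} there is $A_1$, independent of $v$, such that
$\psi=A_1P_1v$ satisfies $dd^c(\psi+\vartheta)\ge\omega$ on $U$.

The Ohsawa--Takegoshi theorem \cite{OT} gives a holomorphic $n$-form
$\Omega_0$ on $U$ with $|\Omega_0(p)|=1$ and
$\int_U|\Omega_0|^2e^{-\psi}\le Ce^{-\psi(p)}$. Solve
$\bar\partial\eta=\bar\partial(\chi\Omega_0)$ by Theorem \ref{L2} with the
weight $\psi+\vartheta$. Then $\eta(p)=0$, so $\Omega=\chi\Omega_0-\eta$ has
\[
|\Omega(p)|=1,\qquad \int_M|\Omega|^2e^{-\psi}\le Ce^{-\psi(p)} .
\]
Since $P_1r\le r+C$, we have $\|\psi\|_R\le C\|v\|_R$. Now \eqref{mv} gives the
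first claim. Taking for $v$ a multiple of $\max(b,0)$ gives $Y(R)\le CR$.

The function $Y$ is nondecreasing. If it were bounded, Montel's theorem would
give a bounded holomorphic $n$-form $\Omega$ with $|\Omega(p)|=1$. By Theorem
\ref{NT}, $|\Omega|$ would be constant. Then $\rho=0$ and $M$ would be flat.
\end{proof}

\begin{proposition}\label{bezout}
Let $F$ be a smooth function with $\alpha=\rho+dd^cF\ge0$, and let $B\ge1$.
Suppose that for every large $R$ there is a holomorphic $n$-form $\Omega$ with
\[
|\Omega(p)|=1,\qquad \big\|\log|\Omega|^2\big\|_R<\infty,\qquad
\big\|F+\log|\Omega|^2\big\|_R\le B\,(Y(R)+1).
\]
Then $\int_M\alpha^n\le CB^n$, where $C$ does not depend on $F$. In particular
$\int_M\rho^n<\infty$.
\end{proposition}

\begin{proof}
Let $H_m$ be the space of holomorphic sections $\sigma$ of $K_M^{-m}$ with
$\int|\sigma|^2e^{-mF}\omega^n<\infty$. These are $n$-forms with values in a
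line bundle of curvature $m\alpha+\rho\ge m\alpha$. At a point where
$\alpha>0$, Theorem \ref{L2} corrects a local Gaussian peak section to a
global one. This standard construction shows that the Bergman density
$\mathcal B_m$ of $H_m$ satisfies
$\liminf m^{-n}\mathcal B_m\omega^n\ge c_n\alpha^n$ (see also \cite{HM}). By
Fatou's lemma,
\begin{equation}\label{dimension}
\liminf_{m\to\infty}m^{-n}\dim H_m\ge c_n\int_M\alpha^n .
\end{equation}

Suppose that $\sigma\in H_m$ has norm one and vanishes to order $N\ge1$ at
$p$. For large $R$ take $\Omega$ as in the hypothesis, and consider the
holomorphic function $f=\sigma\Omega^m$. Applying \eqref{mv} with
$\psi=m(F+\log|\Omega|^2)$ gives
\[
\big\|\log|f|^2\big\|_R\le3mB(Y(R)+1)+C .
\]
Lelong's inequality gives $\int_{B(1)}\Delta\log|f|^2\ge c_1N$, where $c_1>0$
depends only on $M$ and $p$. Since
$P_1\log|\Omega|^2(p)\ge\log|\Omega(p)|^2=0$, we also have
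\[
P_1\log|f|^2(p)\ge P_1\log|\sigma|^2(p).
\]
The right side is finite, because both $\log|f|^2$ and $\log|\Omega|^2$ are
integrable against the heat kernel. It does not depend on $R$. So Lemma
\ref{minimal}, applied to $v=(c_1N)^{-1}\log|f|^2$, yields
\[
Y(R)\le\frac{3ABm}{c_1N}\,Y(R)+C_\sigma
\]
with $C_\sigma$ independent of $R$. Letting $R\to\infty$, we get
$N\le3ABm/c_1$.

Thus a section in $H_m$ is determined by its jet of this order at $p$, and
$\dim H_m\le C(Bm)^n$. Comparing with \eqref{dimension} proves the bound. For
the last claim take $F=0$ and $B=1$.
\end{proof}

For the lower degrees we need a form $\alpha$ as above which dominates
$\omega/s^2$ on $B(s)$. The Ricci flow supplies one. By a \emph{Harnack flow}
we mean a smooth K\"ahler--Ricci flow on $M\times[0,\infty)$ which starts at
$\omega$, satisfies \eqref{harnack}, and has the following property: for every
holomorphic $n$-form $\Omega$ and every $T$,
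\begin{equation}\label{growth}
\log|\Omega|_\omega^2\le C(1+r)\quad\Longrightarrow\quad
\log|\Omega|_{\omega_T}^2\le C'(1+r)\ \text{ for some }C'.
\end{equation}
Distances and balls continue to refer to $\omega$.

\begin{lemma}\label{exist}
A Harnack flow exists if $\inf_x\Vol B(x,1)>0$, or if the bisectional
curvature is positive.
\end{lemma}

\begin{proof}
In the second case take the flow of Theorem \ref{OA}. The function
\[
\log|\Omega|^2_{\omega_T}=\log|\Omega|_\omega^2+\log(\omega^n/\omega_T^n)
\]
is psh, and the mean value inequality for its positive part gives
\eqref{growth}.

In the first case, continue the flow of Theorem \ref{LT} by Shi's theorem to a
maximal time $T_*$. Suppose that $T_*<\infty$, so that the curvature blows up.
Rescale at points of almost maximal curvature. Perelman's noncollapsing
theorem (see \cite{KL}) and Hamilton's compactness theorem give a nonflat limit
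as in Theorem \ref{Li}. It contains a rational curve
$\gamma$. The pullback of the tangent bundle by $\gamma$ is semipositive, so
its first cohomology vanishes. By the implicit function theorem, $\gamma$
persists under small smooth perturbations of the complex structure. Hence $M$
contains a rational curve. This is impossible, since $M$ has a strictly psh
function. So $T_*=\infty$.

Cao's theorem on $[\delta,\infty)$ gives \eqref{harnack} as $\delta\to0$. It
remains to check \eqref{growth}. Since $|Rm|\le C/t$, the unit
$\omega_{t_0}$-ball about $x$ lies in $B(x,C)$. The $L^2$ norm of an $n$-form
does not depend on the metric. So the mean value inequality for $\omega_{t_0}$
gives
\[
|\Omega|^2_{\omega_{t_0}}(x)\le C\int_{B(x,C)}|\Omega|^2_\omega\,\omega^n .
\]
This proves \eqref{growth} for $T=t_0$. It follows for $T<t_0$ by
monotonicity, and for $T>t_0$ because the curvature is bounded on $[t_0,T]$.
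\end{proof}

\begin{proposition}\label{flow}
If $M$ has a Harnack flow, then $\int_{B(s)}(\rho+s^{-2}\omega)^n\le C$ for
all $s\ge2$.
\end{proposition}

\begin{proof}
Let $T=2s^2$. The function $F_t=\log(\omega^n/\omega_t^n)$ is nonnegative and
nondecreasing in $t$, and $\rho_t=\rho+dd^cF_t$. Put
\[
F=\frac1{2T}\int_0^TF_t\,dt\le\frac12F_T,\qquad
\alpha=\rho+dd^cF=\frac12\rho+\frac{\omega-\omega_T}{2T}\ge0 .
\]
We show that $\alpha\ge c(\rho+s^{-2}\omega)$ on $B(s)$, and that
$\int_M\alpha^n\le C$, with constants independent of $s$.

\smallskip
\textbf{(Step I) The lower bound.} By the strong maximum principle, the kernel
of $\rho_t$ is parallel and independent of $t$ for small $t>0$. It is then
parallel for $\omega$ as well. Since $M$ is irreducible and nonflat, it is
zero.

Let $\lambda(x,t)$ be the least eigenvalue of $\rho_t$ with respect to
$\omega_t$. Along a space-time path with spatial velocity $X+\bar X$, transport
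a unit vector $V$ by $D_tV=\frac12\rho_t(V)$, which preserves its length. We
have $R(X,\bar X,V,\bar V)\le|X|^2\rho_t(V,\bar V)$, so \eqref{harnack} gives
\[
\frac d{dt}\big(t\rho_t(V,\bar V)\big)
\ge-|X|_{\omega_t}^2\,t\rho_t(V,\bar V).
\]
This use of Cao's inequality is familiar from \cite{CT}. A constant path shows
that $\lambda(p,1)>0$. A minimizing $\omega$-geodesic, together with
$\omega_t\le\omega$, gives
\[
t\lambda(x,t)\ge\lambda(p,1)\,e^{-r(x)^2/(2t-2)}\qquad(t>1).
\]
So on $B(s)\times[s^2,2s^2]$ we have $\partial_t\omega_t\le-(c_0/t)\omega_t$,
where $c_0=\lambda(p,1)/e$. Hence $\omega_T\le2^{-c_0}\omega$ on $B(s)$, which
is the required lower bound for $\alpha$.

\smallskip
\textbf{(Step II) The total mass.} Let $\Box=\partial_t-\Delta_{\omega_t}$ and
$w=tF_t-\int_0^tF_\tau\,d\tau+nt$. Then
\[
0\le w\le T(F_t+n)\ \text{ for }t\le T,\qquad
dd^cw=t\rho_t+\omega_t-\omega,\qquad \Box w=\tr_{\omega_t}\omega .
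\]
Given $R$, put $a=Y(R)+1$ and $\kappa=3a/R^2$. Choose $\Omega$ with
$|\Omega(p)|=1$ and $\|\log|\Omega|^2\|_R\le a$. Where $\Omega\ne0$ we have
$\Box(\log|\Omega|^2+F_t)=0$. For $R'\ge R$ let
\[
\Phi=a\Big(1+\frac{R'}R+\frac{r^2}{RR'}\Big),\qquad
G=\log|\Omega|^2+F_t-\Phi-\kappa w .
\]
Then $\Phi\ge a(1+r/R)$, so $G\le0$ at $t=0$. Also
$dd^c\Phi\le2aR^{-2}\omega$ in the barrier sense, so $\Box G<0$. By
\eqref{growth}, $G$ attains its maximum on $M\times[0,T]$. Therefore $G\le0$.

Since $Y(R)\le CR$, we have $\kappa T\le\frac12$ for large $R$. At a point $x$
we choose $R'=\max(R,r(x))$ and obtain
\[
\log|\Omega|^2+F\le\log|\Omega|^2+\tfrac12F_T\le3a(1+r/R)+n .
\]
Thus Proposition \ref{bezout} applies with $B=n+3$, whatever the value of $T$.
\end{proof}

We now drop the assumption of irreducibility.

\begin{theorem}\label{positive}
Let $M$ be a complete K\"ahler manifold of complex dimension $n$ with
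nonnegative bisectional curvature. Then $\int_M\rho^n<\infty$. If in addition
\begin{enumerate}
\item[(a)] $\inf_x\Vol B(x,1)>0$, or
\item[(b)] the bisectional curvature is positive,
\end{enumerate}
then there is a constant $C$ such that
\[
\int_{B(r)}\rho^k\wedge\omega^{n-k}\le Cr^{2n-2k}
\qquad(1\le k\le n,\ r\ge2).
\]
\end{theorem}

\begin{proof}
Passing to the universal cover preserves the hypotheses and does not decrease
the integrals. So we may assume that $M$ is a product of a Euclidean space and
irreducible nonflat factors. Condition (a) passes to the factors by Bishop's
inequality, and under (b) there is only one factor.

Up to a constant, $\int_M\rho^n$ is the product of the top Ricci integrals of
the factors. Each of these is finite, trivially for a compact or flat factor
and by Proposition \ref{bezout} otherwise.

Likewise $\int_{B(r)}(\rho+r^{-2}\omega)^n$ is at most a constant times the
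product of the corresponding integrals over the $r$-balls of the factors. For
$r\ge2$ these are bounded, trivially for a compact or flat factor and by Lemma
\ref{exist} and Proposition \ref{flow} otherwise. Expanding the $n$-th power
gives the theorem.
\end{proof}

The second half of Yang's theorem says that Question \ref{Q1} can fail with
bounded curvature. For noncollapsed metrics we can now say by exactly how
much.

\begin{corollary}\label{optimal}
Let $M$ be a complete K\"ahler manifold with bounded nonnegative bisectional
curvature and $\inf_x\Vol B(x,1)>0$. For $1\le k\le2n$ and $r\ge2$,
\[
\int_{B(r)}\sigma_k\,\omega^n\le Cr^{2n-2\lceil k/2\rceil},
\]
and the exponent is optimal.
\end{corollary}

\begin{proof}
Let $j=\lceil k/2\rceil$. Each term of $\sigma_k$ contains at least $j$ of the
$\lambda_i$ with distinct indices. As the $\lambda_i$ are bounded,
$\sigma_k\omega^n\le C\rho^j\wedge\omega^{n-j}$, and Theorem \ref{positive}
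applies. The exponent is attained by the product of $\C^{n-j}$ with $j$ copies
of a smoothed two-dimensional cone.
\end{proof}

\begin{remark}\label{left}
One expects the second part of Theorem \ref{positive} to hold without (a) or
(b). We have not proved this. By Proposition \ref{flow}, it would follow from
the existence of a Harnack flow on every noncompact irreducible factor. Our
results also leave open the case $k=1$ of Question \ref{Q2} under nonnegative
Ricci curvature.
\end{remark}

\end{document}
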